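\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathsf k}
\newcommand{\ks}{\mathsf k^{*}}
\newcommand{\Dav}{\mathsf D}
\newcommand{\ord}{\operatorname{ord}}

\title{A Linear Bound for the Cross Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Linear Bound for the Cross Number}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The little cross number of a finite abelian group is the largest possible
sum of the reciprocal orders of the terms of a zero-sum free sequence.
In 1991, Krause and Zahlten conjectured a formula whose value for
\(C_n^r\) is of order \(r\,\omega(n)\), where \(\omega(n)\) counts the
prime divisors of \(n\). The known upper bounds were \(r\ln n\) and
Girard's \(d_r\,\omega(n)\), with \(d_r\) at least exponential in \(r\).
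We determine the order of magnitude by proving the bound
\(8r\,\omega(n)\). We also show that the conjectured formula is correct
within a factor \(O(\log(\omega(n)+2))\) for every abelian group of
exponent \(n\), and asymptotically correct for \(C_n^r\) for almost all
\(n\), uniformly in \(r\). The exact formula remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, \(G\) is a nontrivial finite abelian group, written
additively, with exponent \(n\) and rank \(r\). We denote the cyclic group
of order \(m\) by \(C_m\), and the number of distinct prime divisors of
\(n\) by \(\omega(n)\). The letter \(p\) always denotes a prime, and \(Q\)
a prime power greater than one.

A sequence \(S=(g_1,\ldots,g_L)\) of elements of \(G\) is
\emph{zero-sum free} if \(\sum_{i\in J}g_i\neq0\) for every nonempty
\(J\subseteq\{1,\ldots,L\}\). There are two classical ways of measuring
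such a sequence. One is its length, and the \emph{Davenport constant}
\(\Dav(G)\) is one more than the largest possible length. The other is its
\emph{cross number}
\[
\kk(S)=\sum_{i=1}^{L}\frac1{\ord(g_i)}.
\]
The \emph{little cross number} \(\kk(G)\) is the maximum of \(\kk(S)\)
over all zero-sum free sequences. The maximum over minimal zero-sum
sequences is the \emph{cross number} \(\mathsf K(G)\), introduced by
Krause~\cite{krause} to study factorization in number fields with class
group \(G\); see~\cite{survey,book}. Appending or deleting one term shows
that \(\kk(G)+1/n\le\mathsf K(G)\le\kk(G)+1\), so we work with \(\kk(G)\).

Write \(G\cong C_{q_1}\oplus\cdots\oplus C_{q_s}\) with prime powers
\(q_j>1\), and put
\[
\ks(G)=\sum_{j=1}^{s}\Bigl(1-\frac1{q_j}\Bigr).
\]
An elementary construction gives \(\kk(G)\ge\ks(G)\). Krause and
Zahlten~\cite{kz} conjectured that \(\mathsf K(G)=\ks(G)+1/n\), and hence
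that \(\kk(G)=\ks(G)\). Geroldinger proved this for
\(p\)-groups~\cite{geroldinger}. Some further families are known, but the
conjecture is open even for cyclic groups.

Once several primes divide \(n\), even the order of magnitude of
\(\kk(G)\) has been unclear. Geroldinger and Schneider showed that
\(\kk(G)\le\ln|G|\)~\cite{gs}. Girard proved that
\(\kk(G)\le d_r\,\omega(n)\), and confirmed the conjecture asymptotically
for certain families of fixed rank~\cite{girard}. His constant \(d_r\)
comes from bounds on short zero-sum subsequences and grows at least
exponentially with \(r\). For \(C_n^r\), the first bound therefore has the
conjectured dependence on \(r\), and the second has the conjectured
dependence on \(n\). Our first theorem achieves both at once.

\begin{theorem}
\label{thm:main}
Every group \(G\) satisfies \(\kk(G)\le8r\,\omega(n)\). In particular,
for all \(n\ge2\) and \(r\ge1\),
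\[
\tfrac12\,r\,\omega(n)\le\kk(C_n^r)\le8r\,\omega(n).
\]
\end{theorem}

When the Sylow subgroups of \(G\) have very different ranks, \(\ks(G)\)
can be much smaller than \(r\,\omega(n)\). The next theorem compares
\(\kk(G)\) directly with the conjectured value.

\begin{theorem}
\label{thm:all-groups}
Every group \(G\) satisfies
\[
\ks(G)\le\kk(G)\le17\ln\bigl(\omega(n)+2\bigr)\,\ks(G).
\]
\end{theorem}

The factor depends neither on the rank nor on the sizes of the primes.
In two situations we can replace it by \(1+o(1)\). Put
\[
\sigma(n)=\sum_{Q\mid n}\frac{\ln Q}{Q}.
\]

\begin{theorem}
\label{thm:asymptotic}
The following statements hold.
\begin{enumerate}
\item[(i)] Every group \(G\) satisfies
\(\kk(G)\le\bigl(1+2\sqrt{\sigma(n)}+2\sigma(n)\bigr)\ks(G)\).
In particular, \(\kk(G)/\ks(G)\to1\), uniformly in the rank, if
\(\omega(n)\) stays bounded and the least prime divisor of \(n\) tends to
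infinity.
\item[(ii)] As \(n\to\infty\) through a set of natural density one,
\[
\sup_{r\ge1}\frac{\kk(C_n^r)}{\ks(C_n^r)}\longrightarrow1.
\]
\end{enumerate}
\end{theorem}

The method also applies to lengths. The classical estimate
\(\Dav(G)\le n(1+\ln(|G|/n))\) is due to van Emde Boas and
Kruyswijk~\cite{ebk}; see also~\cite{agp,meshulam}. We save a factor of
order \(\ln n\) in its logarithmic term.

\begin{theorem}
\label{thm:davenport}
Every group \(G\) satisfies
\(\displaystyle \Dav(G)\le1+7n\,\frac{\ln|G|}{\ln n}\).
\end{theorem}

Since \(\Dav(C_n^r)\ge1+r(n-1)\), this is sharp up to the constant for
every \(n\) and \(r\). The closest result we know of is the bound
\(\Dav(G)\le\frac{16}{5}rn\) in a recent preprint of Wang~\cite{wang}.
We quote it from memory and do not use it. We claim no priority for
\(\Dav(G)=O(rn)\), nor for the device of working in the characteristic of
a large prime-power divisor of \(n\), which that work may share.
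Theorem~\ref{thm:davenport} replaces the rank by \(\ln|G|/\ln n\). This
quantity never exceeds \(r\), and can be smaller by a factor of order
\(\ln n\).

Our argument resembles the one that Pant and Singh used to bound Pfaffian
numbers from below~\cite{odd,exponential}, and we phrase it in similar terms. They evaluate a linear identity
on test vectors at which its left-hand side does not vanish. The supports
of the terms must then cover all the test vectors. In~\cite{odd}, they go
beyond the plain count of this cover by using multiplicities and the
values of the terms. Here the terms are indexed by characters. The plain
count is classical in zero-sum theory, and it underlies the logarithmic
bounds above~\cite{agp,ebk,gs,meshulam}. We refine it by taking characters
of only one part of the group, in characteristic \(p\). A term then
vanishes once enough of its factors are nilpotent, by results of
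Olson~\cite{olson} and Geroldinger~\cite{geroldinger}. For the cross
number, we assign each element of the sequence to one prime power and test
it only against a subgroup whose size is controlled by that prime power.

Section~\ref{sec:preliminaries} collects the algebraic and arithmetic
tools. Section~\ref{sec:lower} recalls the lower bound, and
Section~\ref{sec:upper} proves the upper bounds in
Theorems~\ref{thm:main}--\ref{thm:asymptotic}.
Section~\ref{sec:davenport} treats the Davenport constant. The proofs of
two auxiliary lemmas are in the appendix.

\section{Preliminaries}
\label{sec:preliminaries}

We first attach a subgroup to each prime-power divisor of \(n\). We then
state a vanishing criterion in the group algebra of a \(p\)-group, and the
estimates for primes that we need.

\subsection{The subgroups \(H_Q\)}

Let \(G_p\) be the Sylow \(p\)-subgroup of \(G\). Each \(G_p\) has rank at
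most \(r\), and each summand of \(\ks(G)\) lies between \(1/2\) and \(1\).
Hence
\begin{equation}
\frac s2\le\ks(G)=\sum_{p\mid n}\ks(G_p)\le s\le r\,\omega(n).
\label{eq:kstar}
\end{equation}
For \(G=C_n^r\), we have \(s=r\,\omega(n)\).

Let \(Q\) be a power of \(p\) dividing \(n\). Define \(H_Q\) to be the set
of all \(h\in G\) such that \(\ord(h)\) is prime to \(p\) and every prime
power dividing \(\ord(h)\) is smaller than \(Q\). This is a subgroup of
\(G\). Put
\begin{equation}
\Lambda(G)=\sum_{Q\mid n}\frac{\ln|H_Q|}{Q}.
\label{eq:Lambda}
\end{equation}
Let \(\psi(x)\) be the logarithm of the least common multiple of the
positive integers not exceeding \(x\), with \(\psi(x)=0\) for \(x<1\).

\begin{lemma}
\label{lem:subgroup-size}
For every \(Q\mid n\), we have \(\ln|H_Q|\le s\ln Q\) and
\(\ln|H_Q|\le r\,\psi(Q)\).
\end{lemma}

\begin{proof}
The projection of \(H_Q\) to each factor \(C_{q_j}\) is a cyclic group of
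order less than \(Q\), so \(|H_Q|\le Q^s\). Moreover, \(H_Q\) has rank at
most \(r\), and its exponent divides the least common multiple of
\(1,\ldots,Q\). This gives the second inequality.
\qed
\end{proof}

\subsection{Vanishing products}

For an abelian group \(P\) and a field \(\F\), we write the elements of
the group algebra \(\F[P]\) as linear combinations of symbols \(X^u\),
\(u\in P\), with \(X^uX^v=X^{u+v}\). If \(P\) is the direct sum of cyclic
\(p\)-groups of orders \(q_1,\ldots,q_t\), put
\[
\mathsf d^*(P)=\sum_{j=1}^{t}(q_j-1).
\]
The two parts of the next lemma are the algebraic facts behind the
theorems of Olson~\cite{olson} and Geroldinger~\cite{geroldinger} for
\(p\)-groups.

\begin{lemma}
\label{lem:vanishing}
Let \(P\) be a nontrivial finite abelian \(p\)-group, let \(\F\) have
characteristic \(p\), and let \(u_1,\ldots,u_m\in P\). If
\(\prod_{i=1}^{m}(1-X^{u_i})\neq0\) in \(\F[P]\), then
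\[
m\le\mathsf d^*(P)
\qquad\text{and}\qquad
\sum_{i=1}^{m}\frac1{\ord(u_i)}\le\ks(P).
\]
\end{lemma}

We include a proof in Appendix~\ref{app:vanishing}.

\subsection{Estimates for primes}

We use two inequalities of Rosser and Schoenfeld~\cite{rs}:
\begin{equation}
\psi(x)\le1.04\,x\quad(x>0),
\qquad\qquad
\sum_{p\le x}\frac{\ln p}{p}\le\ln x\quad(x>1).
\label{eq:rs}
\end{equation}
The following estimates are proved in Appendix~\ref{app:primes}.

\begin{lemma}
\label{lem:primes}
The following statements hold.
\begin{enumerate}
\item[(i)] \(\sum_{p}\sum_{j\ge2}\ln(p^j)/p^j\le3\).
\item[(ii)] \(\sigma(n)\le3+2\ln(\omega(n)+2)\) for every \(n\ge2\).
\end{enumerate}
\end{lemma}

\section{The lower bound}
\label{sec:lower}

The lower bounds come from the standard construction behind the
conjecture.

\begin{theorem}[Lower bound]
\label{thm:lower}
\(\kk(G)\ge\ks(G)\).
\end{theorem}

\begin{proof}
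Let \(e_j\) generate the factor \(C_{q_j}\), and take \(q_j-1\) copies of
\(e_j\) for each \(j\). A subsequence has sum \(\sum_jc_je_j\) with
\(0\le c_j<q_j\), and this sum is zero only when every \(c_j\) is zero.
The sequence is therefore zero-sum free, and its cross number is
\(\ks(G)\).
\qed
\end{proof}

\section{The upper bound}
\label{sec:upper}

We turn a zero-sum free sequence into an identity between functions on a
finite set of test vectors. The supports of these functions lie in blocks,
and the blocks must cover the set. Counting test vectors gives one
inequality for each prime power, and we then add these inequalities.

In Sections~\ref{subsec:functions}--\ref{subsec:counting}, fix a prime
\(p\mid n\) and write \(G=P\oplus H\), where \(P=G_p\). Let \(\F\) be an
algebraic closure of \(\F_p\). For a subgroup \(H'\le H\), let
\(\widehat{H'}\) be the group of homomorphisms \(H'\to\F^{\times}\). Since
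\(p\nmid|H'|\), this group has \(|H'|\) elements. Fix also a zero-sum free
sequence \((g_i)_{i\in I}\), and write \(g_i=u_i+h_i\) with \(u_i\in P\)
and \(h_i\in H\).

\subsection{From sequences to functions}
\label{subsec:functions}

Let \(R_i\subseteq\F^{\times}\) be the group of \(\ord(h_i)\)-th roots of
unity. It has exactly \(\ord(h_i)\) elements. A \emph{test vector} is an
element of
\[
T=\prod_{i\in I}R_i.
\]
For \(\chi\in\widehat H\) and \(a\in T\), define \(f_\chi(a)\in\F\) to be
the coefficient of \(X^0\) in
\begin{equation}
\prod_{i\in I}\bigl(1-a_i\chi(h_i)X^{u_i}\bigr)\in\F[P].
\label{eq:product}
\end{equation}

\begin{lemma}
\label{lem:identity}
For every \(a\in T\),
\begin{equation}
1=\frac1{|H|}\sum_{\chi\in\widehat H}f_\chi(a).
\label{eq:identity}
\end{equation}
\end{lemma}

\begin{proof}
For \(J\subseteq I\), put \(u_J=\sum_{i\in J}u_i\) and
\(h_J=\sum_{i\in J}h_i\). Expanding \eqref{eq:product} gives
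\[
f_\chi(a)=\sum_{J:\,u_J=0}\chi(h_J)\prod_{i\in J}(-a_i).
\]
The average of \(\chi(h_J)\) over \(\widehat H\) is \(1\) if \(h_J=0\),
and is \(0\) otherwise. After averaging, only the sets \(J\) with
\(u_J=h_J=0\) remain. As the sequence is zero-sum free, the only such set
is the empty set, which contributes \(1\).
\qed
\end{proof}

\subsection{The block cover}
\label{subsec:cover}

We next locate the support of \(f_\chi\). For \(a\in T\), let
\[
Z(a,\chi)=\{i\in I:a_i\chi(h_i)=1\}.
\]
The \emph{block} of \(\chi\) is the set
\[
B_\chi=\Bigl\{a\in T:\ |Z(a,\chi)|\le\mathsf d^*(P)
\ \text{ and }
\sum_{i\in Z(a,\chi)}\frac1{\ord(u_i)}\le\ks(P)\Bigr\}.
\]

\begin{lemma}
\label{lem:cover}
The function \(f_\chi\) vanishes outside \(B_\chi\), and
\[
T=\bigcup_{\chi\in\widehat H}B_\chi.
\]
\end{lemma}

\begin{proof}
Suppose that \(f_\chi(a)\neq0\). Then the product \eqref{eq:product} is
nonzero. It is a multiple of \(\prod_{i\in Z(a,\chi)}(1-X^{u_i})\), which
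is therefore nonzero too. Lemma~\ref{lem:vanishing} gives
\(a\in B_\chi\). For every \(a\in T\), the identity \eqref{eq:identity}
shows that some \(f_\chi(a)\) is nonzero, so \(a\) lies in some block.
\qed
\end{proof}

\subsection{Counting test vectors}
\label{subsec:counting}

We now count, allowing the count to be made on part of the sequence. Let
\(I'\subseteq I\), and let \(H'\le H\) contain \(h_i\) for every
\(i\in I'\). Put \(T'=\prod_{i\in I'}R_i\). For \(a\in T'\) and
\(\chi\in\widehat{H'}\), let
\[
z(a,\chi)=\bigl|\{i\in I':a_i\chi(h_i)=1\}\bigr|.
\]

\begin{lemma}
\label{lem:count}
Let \(m\ge0\) be an integer, and put \(\lambda=\ln|H'|\). If the sets
\(\{a\in T':z(a,\chi)\le m\}\), for \(\chi\in\widehat{H'}\), cover \(T'\),
then
\[
\sum_{i\in I'}\frac1{\ord(h_i)}\le m+\sqrt{2m\lambda}+\lambda.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by \(\mu\) and the right-hand side by \(\mu_0\),
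and suppose that \(\mu>\mu_0\). We show that each of the \(|H'|\) sets
contains fewer than \(|T'|/|H'|\) vectors, which contradicts the covering
assumption.

Fix \(\chi\), choose \(a\in T'\) uniformly at random, and put
\(Y=z(a,\chi)\). Since \(\chi(h_i)\in R_i\), the events
\(a_i\chi(h_i)=1\) are independent and have probabilities
\(1/\ord(h_i)\). If \(m=0\), then
\[
\Pr[Y\le m]=\prod_{i\in I'}\Bigl(1-\frac1{\ord(h_i)}\Bigr)
\le e^{-\mu}<e^{-\lambda}.
\]
Let \(m\ge1\). We use the usual Chernoff estimate. For \(0<\theta<1\),
\[
\Pr[Y\le m]
\le\theta^{-m}\,\mathbb E\,\theta^{Y}
=\theta^{-m}\prod_{i\in I'}\Bigl(1-\frac{1-\theta}{\ord(h_i)}\Bigr)
\le\theta^{-m}e^{-(1-\theta)\mu}.
\]
Taking \(\theta=m/\mu\) gives \(\Pr[Y\le m]\le e^{-\varphi(\mu)}\), where
\[
\varphi(x)=x-m-m\ln(x/m).
\]
The function \(\varphi\) is strictly increasing for \(x\ge m\). With
\(v=\sqrt{2\lambda/m}\), we have \(\mu_0=m(1+v+v^2/2)\le me^{v}\). Hence
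\[
\varphi(\mu)>\varphi(\mu_0)\ge(mv+\lambda)-mv=\lambda.
\]
In both cases, \(\Pr[Y\le m]<e^{-\lambda}=1/|H'|\), as required.
\qed
\end{proof}

\subsection{Summing over the primes}
\label{subsec:summing}

Applied to the whole of \(H\), Lemma~\ref{lem:count} would lose
\(\ln|H|\) at every prime. We avoid this by sorting the terms according to
the largest prime power dividing their order. The terms assigned to \(Q\)
have their \(H\)-components in \(H_Q\), so their loss is governed by
\(\ln|H_Q|/Q\).

\begin{theorem}[Upper bound]
\label{thm:upper}
\[
\kk(G)\le\ks(G)+\sqrt{2\,\ks(G)\,\Lambda(G)}+\Lambda(G).
\]
\end{theorem}

\begin{proof}
Let \(S=(g_1,\ldots,g_L)\) be zero-sum free. No term is zero. For
\(Q\mid n\), let \(I_Q\) be the set of indices \(i\) such that \(Q\) is
the largest prime power dividing \(\ord(g_i)\). These sets partition
\(\{1,\ldots,L\}\). Put
\[
\kappa_Q=\sum_{i\in I_Q}\frac1{\ord(g_i)},
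\qquad
\beta_Q=\frac{\ln|H_Q|}{Q}.
\]

Fix \(p\mid n\). We apply the preceding subsections to the subsequence
indexed by \(I=\bigcup_{j\ge1}I_{p^j}\), where \(p^j\) runs over the
powers of \(p\) dividing \(n\). Let \(Q\) be one of these powers. For
\(i\in I_Q\), we have
\[
\ord(u_i)=Q,\qquad h_i\in H_Q,\qquad \ord(g_i)=Q\ord(h_i).
\]
Take \(I'=I_Q\) and \(H'=H_Q\), write \(T_Q\) and \(z_Q\) for the
corresponding \(T'\) and \(z\), and define
\[
m_Q=\max_{a\in T_Q}\ \min_{\chi\in\widehat{H_Q}}z_Q(a,\chi),
\qquad
w_Q=\frac{m_Q}{Q}.
\]
If \(I_Q\) is empty, then \(T_Q\) has one element and \(m_Q=0\). By the
definition of \(m_Q\), the sets \(\{a:z_Q(a,\chi)\le m_Q\}\) cover
\(T_Q\). Lemma~\ref{lem:count}, divided by \(Q\), gives
\begin{equation}
\kappa_Q\le w_Q+\sqrt{2w_Q\beta_Q}+\beta_Q.
\label{eq:one-power}
\end{equation}

We now bound the numbers \(w_Q\) together. For each power \(Q\) of \(p\)
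dividing \(n\), choose \(a^{Q}\in T_Q\) attaining the maximum in the
definition of \(m_Q\). Since \(T=\prod_QT_Q\), these vectors form a single
test vector \(a\in T\). By Lemma~\ref{lem:cover}, \(a\in B_\chi\) for some
\(\chi\in\widehat H\). The restriction of \(\chi\) to \(H_Q\) belongs to
\(\widehat{H_Q}\), so \(Z(a,\chi)\) contains at least \(m_Q\) indices from
each \(I_Q\). Therefore
\begin{equation}
\sum_{j:\,p^j\mid n}w_{p^j}
\le\sum_{i\in Z(a,\chi)}\frac1{\ord(u_i)}
\le\ks(G_p).
\label{eq:one-prime}
\end{equation}

Summing \eqref{eq:one-prime} over \(p\mid n\) gives
\(\sum_{Q\mid n}w_Q\le\ks(G)\). Also
\(\sum_{Q\mid n}\beta_Q=\Lambda(G)\). We sum \eqref{eq:one-power} over all
\(Q\mid n\) and apply the Cauchy--Schwarz inequality to the middle terms.
This yields
\[
\kk(S)=\sum_{Q\mid n}\kappa_Q
\le\ks(G)+\sqrt{2\,\ks(G)\,\Lambda(G)}+\Lambda(G),
\]
and \(S\) was arbitrary.
\qed
\end{proof}

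For a \(p\)-group, every \(H_Q\) is trivial. Thus \(\Lambda(G)=0\), and
Theorem~\ref{thm:upper} reduces to the known equality \(\kk(G)=\ks(G)\).

\subsection{The final estimates}

It remains to estimate \(\Lambda(G)\).

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:main}.}
In \eqref{eq:Lambda}, we separate the primes from the higher prime powers.
By Lemma~\ref{lem:subgroup-size} and \eqref{eq:rs}, each prime contributes
at most \(1.04\,r\). By Lemmas~\ref{lem:subgroup-size}
and~\ref{lem:primes}(i), the higher powers together contribute at most
\(3s\). Using \eqref{eq:kstar}, we obtain
\[
\Lambda(G)\le4.04\,r\,\omega(n),
\qquad
\ks(G)\le r\,\omega(n).
\]
Theorem~\ref{thm:upper} now gives
\[
\kk(G)\le\bigl(1+\sqrt{8.08}+4.04\bigr)\,r\,\omega(n)\le8r\,\omega(n).
\]
The lower bound for \(C_n^r\) follows from Theorem~\ref{thm:lower} and
\eqref{eq:kstar}, since \(s=r\,\omega(n)\) for this group.
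\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:asymptotic}.}
\emph{\textup{(i)}.}
Lemma~\ref{lem:subgroup-size} and \eqref{eq:kstar} give
\[
\Lambda(G)\le s\,\sigma(n)\le2\sigma(n)\,\ks(G).
\]
Substituting this in Theorem~\ref{thm:upper} proves the inequality. The
statement about the limit follows from Theorem~\ref{thm:lower} and
\[
\sigma(n)\le\sum_{p\mid n}\sum_{j\ge1}\frac{j\ln p}{p^j}
=\sum_{p\mid n}\frac{p\ln p}{(p-1)^2}.
\]

\smallskip
\emph{\textup{(ii)}.}
Let \(\tau(n)\) be the sum of \((\ln Q')/Q\) over all pairs of coprime
prime powers \(1<Q'<Q\) dividing \(n\). The exponent of \(H_Q\) divides
the product of the prime powers \(Q'\) paired with \(Q\). Hence
\(\Lambda(C_n^r)\le r\,\tau(n)\). Since
\(\ks(C_n^r)\ge r\,\omega(n)/2\), Theorems~\ref{thm:lower}
and~\ref{thm:upper} give, for every \(r\),
\begin{equation}
1\le\frac{\kk(C_n^r)}{\ks(C_n^r)}
\le1+2\sqrt{\frac{\tau(n)}{\omega(n)}}+\frac{2\tau(n)}{\omega(n)}.
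\label{eq:ratio}
\end{equation}
At most \(x/(QQ')\) positive integers \(n\le x\) are divisible by two
given coprime prime powers \(Q\) and \(Q'\). Therefore
\[
\sum_{n\le x}\tau(n)
\le x\sum_{Q}\frac1{Q^2}\sum_{Q'<Q}\frac{\ln Q'}{Q'}
\le x\sum_{Q}\frac{(1+\ln Q)\ln Q}{Q^2}
=O(x).
\]
By Markov's inequality, \(\tau(n)\le\ln\ln\ln n\) on a set of density one.
By the Hardy--Ramanujan theorem~\cite{hr}, we also have
\(\omega(n)\ge\frac12\ln\ln n\) on a set of density one. On the
intersection of these sets, the right-hand side of \eqref{eq:ratio} tends
to \(1\).
\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:all-groups}.}
The first inequality is Theorem~\ref{thm:lower}. For the second, put
\(y=\omega(n)+2\), so that \(\ln y>1\). Since
\(2\sqrt{\sigma(n)}\le1+\sigma(n)\), Theorem~\ref{thm:asymptotic}(i) and
Lemma~\ref{lem:primes}(ii) give
\[
\frac{\kk(G)}{\ks(G)}\le2+3\sigma(n)\le11+6\ln y\le17\ln y.
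\]
This is the required bound.
\qed

\section{The Davenport constant}
\label{sec:davenport}

For lengths, we use a single prime and the other inequality in the
definition of a block. The prime must have both a large power dividing
\(n\) and a Sylow subgroup that is not too large. Let \(n_p\) be the
largest power of \(p\) dividing \(n\), and put \(\rho=\ln|G|/\ln n\).

\begin{lemma}
\label{lem:good-prime}
There is a prime \(p\mid n\) such that
\[
\frac{\ln|G_p|}{\ln n_p}\le2\rho
\qquad\text{and}\qquad
\frac{\ln|G|}{n_p}\le2.08\,\rho.
\]
\end{lemma}

\begin{proof}
Put \(y=(\ln n)/2.08\), and let \(\mathcal P\) be the set of primes
\(p\mid n\) with \(n_p>y\). Every prime in \(\mathcal P\) satisfies the
second inequality. By \eqref{eq:rs}, the product of the remaining
\(n_p\) is at most \(e^{\psi(y)}\le\sqrt n\). Hence
\(\sum_{p\in\mathcal P}\ln n_p\ge\frac12\ln n\). In particular,
\(\mathcal P\) is nonempty, and
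\[
\sum_{p\in\mathcal P}\ln|G_p|
\le\ln|G|
=\rho\ln n
\le2\rho\sum_{p\in\mathcal P}\ln n_p.
\]
Thus some prime in \(\mathcal P\) also satisfies the first inequality.
\qed
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:davenport}.}
Choose \(p\) as in Lemma~\ref{lem:good-prime}, and write \(q=n_p\),
\(G=P\oplus H\) with \(P=G_p\), and \(m=\mathsf d^*(P)\). The function
\((x-1)/\ln x\) is increasing for \(x>1\), and every cyclic factor of
\(P\) has order at most \(q\). Therefore
\[
m\le\frac{q-1}{\ln q}\,\ln|P|\le2\rho q.
\]
We also have \(\lambda=\ln|H|\le2.08\,\rho q\).

Consider a zero-sum free sequence of length \(L\). By
Lemma~\ref{lem:cover}, the sets \(\{a\in T:|Z(a,\chi)|\le m\}\) cover
\(T\). Every \(\ord(h_i)\) divides \(n/q\). Lemma~\ref{lem:count}, with
\(I'=I\) and \(H'=H\), now gives
\[
\frac{Lq}{n}
\le m+\sqrt{2m\lambda}+\lambda
\le\bigl(2+\sqrt{8.32}+2.08\bigr)\rho q
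\le7\rho q.
\]
Hence \(L\le7\rho n\).
\qed

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the order of magnitude of
\(\kk(C_n^r)\) in both parameters. We have not proved the exact conjecture
of Krause and Zahlten, and for arbitrary groups our bounds still differ by
the factor in Theorem~\ref{thm:all-groups}.

This factor has a single source. The proof of Theorem~\ref{thm:main} shows
that the higher prime powers contribute at most \(6\ks(G)\) to
\(\Lambda(G)\). Only the sum \(\sum_{p\mid n}(\ln|H_p|)/p\) can be larger
than a constant multiple of \(\ks(G)\). This requires many prime divisors
and Sylow subgroups of very unequal ranks. We do not know whether
\(\kk(G)=O(\ks(G))\) holds for all finite abelian groups.

\appendix
\section{Omitted proofs}

\subsection{Vanishing products}
\label{app:vanishing}

\begin{proof}[Lemma~\ref{lem:vanishing}]
Let \(e_1,\ldots,e_t\) be a basis of \(P\), with \(\ord(e_j)=q_j\), and
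put \(y_j=X^{e_j}-1\). In characteristic \(p\),
\[
\F[P]\cong\F[y_1,\ldots,y_t]/(y_1^{q_1},\ldots,y_t^{q_t}).
\]
Give each \(y_j\) a positive weight \(\gamma_j\), and let \(N(\gamma)\) be
the span of the monomials of total weight at least \(\gamma\). These are
ideals, and \(N(\gamma)N(\gamma')\subseteq N(\gamma+\gamma')\). Moreover,
\[
N(\gamma)=0
\qquad\text{whenever}\qquad
\gamma>\sum_{j=1}^{t}(q_j-1)\gamma_j.
\]
If \(u=\sum_jc_je_j\) with integers \(c_j\ge0\), then
\(X^u=\prod_j(1+y_j)^{c_j}\).

First take \(\gamma_j=1\) for all \(j\). Every \(1-X^u\) lies in \(N(1)\),
so a nonzero product of \(m\) such factors satisfies
\(m\le\mathsf d^*(P)\).

Next take \(\gamma_j=1/q_j\), and let \(u\) have order \(d\). Then
\(q_j\mid dc_j\), so \(c_j\) is a multiple of \(b_j=\max(1,q_j/d)\). As
\(b_j\) is a power of \(p\),
\[
(1+y_j)^{c_j}=\bigl(1+y_j^{b_j}\bigr)^{c_j/b_j}.
\]
The monomial \(y_j^{b_j}\) has weight \(b_j/q_j\ge1/d\), so
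\(1-X^u\in N(1/d)\). Consequently,
\[
\prod_{i=1}^{m}(1-X^{u_i})
\in N\Bigl(\sum_{i=1}^{m}\frac1{\ord(u_i)}\Bigr).
\]
If the product is nonzero, the sum is at most
\(\sum_j(q_j-1)/q_j=\ks(P)\).
\qed
\end{proof}

\subsection{Sums over prime powers}
\label{app:primes}

\begin{proof}[Lemma~\ref{lem:primes}]
For each prime \(p\),
\[
\sum_{j\ge2}\frac{\ln(p^j)}{p^j}=\frac{(2p-1)\ln p}{p(p-1)^2}.
\]
This is less than \(1.04\) for \(p=2\), and less than \(0.46\) for
\(p=3\). For \(p\ge5\), it is at most \(3(\ln p)/p^2\). Since
\((\ln x)/x^2\) decreases for \(x\ge3\), summing over all odd integers
from \(5\) onwards gives
\[
\sum_{p\ge5}\frac{3\ln p}{p^2}
\le\frac32\int_3^\infty\frac{\ln x}{x^2}\,dx
=\frac{1+\ln3}{2}<1.05.
\]
The three contributions have sum less than \(3\), which proves (i).

For (ii), put \(y=\omega(n)+2\ge3\). By \eqref{eq:rs}, the primes
\(p\le y\) contribute at most \(\ln y\) to \(\sigma(n)\). Fewer than \(y\)
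larger primes divide \(n\). Each contributes at most \((\ln y)/y\),
because \((\ln x)/x\) decreases for \(x\ge3\). The higher prime powers
contribute at most \(3\) by (i). Hence \(\sigma(n)\le3+2\ln y\).
\qed
\end{proof}

\begin{thebibliography}{16}

\bibitem{agp}
Alford, W.R., Granville, A., Pomerance, C.: There are infinitely many
Carmichael numbers. Ann. of Math. \textbf{139}, 703--722 (1994)

\bibitem{ebk}
van Emde Boas, P., Kruyswijk, D.: A combinatorial problem on finite
abelian groups III. Report ZW-1969-008, Mathematisch Centrum, Amsterdam
(1969)

\bibitem{survey}
Gao, W., Geroldinger, A.: Zero-sum problems in finite abelian groups: a
survey. Expo. Math. \textbf{24}, 337--369 (2006)

\bibitem{geroldinger}
Geroldinger, A.: The cross number of finite abelian groups. J. Number
Theory \textbf{48}, 219--223 (1994)

\bibitem{book}
Geroldinger, A., Halter-Koch, F.: Non-Unique Factorizations: Algebraic,
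Combinatorial and Analytic Theory. Chapman \& Hall/CRC (2006)

\bibitem{gs}
Geroldinger, A., Schneider, R.: The cross number of finite abelian groups
III. Discrete Math. \textbf{150}, 123--130 (1996)

\bibitem{girard}
Girard, B.: A new upper bound for the cross number of finite Abelian
groups. Israel J. Math. \textbf{172}, 253--278 (2009)

\bibitem{hr}
Hardy, G.H., Ramanujan, S.: The normal number of prime factors of a number
\(n\). Quart. J. Math. \textbf{48}, 76--92 (1917)

\bibitem{krause}
Krause, U.: A characterization of algebraic number fields with cyclic
class group of prime power order. Math. Z. \textbf{186}, 143--148 (1984)

\bibitem{kz}
Krause, U., Zahlten, C.: Arithmetic in Krull monoids and the cross number
of divisor class groups. Mitt. Math. Ges. Hamburg \textbf{12}, 681--696
(1991)

\bibitem{meshulam}
Meshulam, R.: An uncertainty inequality and zero subsums. Discrete Math.
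\textbf{84}, 197--200 (1990)

\bibitem{olson}
Olson, J.E.: A combinatorial problem on finite Abelian groups, I.
J. Number Theory \textbf{1}, 8--10 (1969)

\bibitem{odd}
Pant, P., Singh, R.: An odd Pfaffian number. arXiv:2609.22928 (2026)

\bibitem{exponential}
Pant, P., Singh, R.: Exponential lower bounds for the Pfaffian number of
graphs. arXiv:2605.21077 (2026)

\bibitem{rs}
Rosser, J.B., Schoenfeld, L.: Approximate formulas for some functions of
prime numbers. Illinois J. Math. \textbf{6}, 64--94 (1962)

\bibitem{wang}
Wang, G.: Preprint on upper bounds for the Davenport constant (2026).
Cited from memory; bibliographic details not verified

\end{thebibliography}

\end{document}
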